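\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{On the Largest Root of Eigenpolynomials for Degenerate Exactly-Solvable Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we settle Bergkvist's conjecture on the largest modulus $r_n$ of the roots of the $n$th eigenpolynomial of a degenerate exactly-solvable differential operator. The conjecture says that $r_n/n^d$ has a positive limit for an explicit exponent $d$. We prove the missing upper bound $r_n=O(n^d)$, so that $n^d$ is the true order of growth for every such operator, and we prove the conjectured algebraic equation for the Cauchy transform of every limiting root measure. For generic operators we show that the limit exists and compute it. In general, however, the conjecture is false: we construct operators with rational coefficients for which neither $r_n/n^d$ nor the scaled root measures converge.
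\end{abstract}

\section{Introduction}

This paper concerns the roots of polynomial eigenfunctions of operators
$$
T=\sum_{j=1}^kQ_jD^j,\qquad Q_j(z)=\sum_i\alpha_{j,i}z^i\in\mathbb C[z],\qquad D=\frac d{dz},\qquad Q_k\not\equiv0 .
$$

\head{Definition 1.} $T$ is \textit{exactly-solvable} if $\deg Q_j\le j$ for every $j$ and equality holds for some $j$. It is \textit{degenerate} if in addition $\deg Q_k<k$.
\medskip

Throughout, $T$ is degenerate exactly-solvable, $j_0$ is the largest $j$ with $\deg Q_j=j$, and $\alpha_{j_0,j_0}=1$. For all large $n$ there is exactly one monic polynomial $p_n$ of degree $n$ with $Tp_n=\lambda_np_n$, and $\lambda_n=\sum_j\alpha_{j,j}\,n(n-1)\cdots(n-j+1)$, see \cite[Lemma 1]{B}. The Hermite and Laguerre polynomials are the classical examples. Put
$$
r_n=\max\{|z|:p_n(z)=0\},\qquad d=\max_{j>j_0,\ Q_j\not\equiv0}\ \frac{j-j_0}{j-\deg Q_j},
$$
and let $A$ be the set of $j$ at which this maximum is attained. The \textit{scaled eigenpolynomial} is $q_n(z)=n^{-dn}p_n(n^dz)$, and its \textit{root measure} $\mu_n$ gives mass $1/n$ to each of its roots.

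We first recall what is known. For non-degenerate operators, Bergkvist and Rullg\aa rd \cite{BR} proved that the unscaled roots stay bounded and have a limiting distribution supported on a tree. For extensions and refinements see \cite{BBS,BM}. For degenerate operators, Bergkvist \cite{B} proved lower bounds for $r_n$ and formulated the following as her Main Conjecture.

\head{Conjecture (Bergkvist).} \textit{For every $T$ the limit $c_T=\lim_{n\to\infty}r_n/n^d$ exists, and $0<c_T<\infty$.}
\medskip

The best general result that we know of is due to Bergkvist and Bj\"ork \cite{BB}.

\head{Theorem A.} \textit{For every $T$ one has $\liminf_{n\to\infty}r_n/n^d>0$.}
\medskip

In \cite{BB} the bound $r_n=O(n^d)$ is posed as a separate conjecture. It is also conjectured there that $\mu_n$ converges weakly to a measure $\mu$ supported on a tree. Write $\alpha_j=\alpha_{j,\deg Q_j}$ and
$$
F(z,w)=z^{j_0}w^{j_0}+\sum_{j\in A}\alpha_jz^{\deg Q_j}w^j .
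$$
Assuming that the root measures of $q_n$ and of its derivatives have a common limit $\mu$, Bergkvist derived the equation $F(z,C(z))=1$ for the Cauchy transform $C(z)=\int d\mu(\zeta)/(z-\zeta)$.

Some special families have been studied since. Eigenpolynomials that satisfy a recurrence of fixed length are classified in \cite{CS,C}. Zero asymptotics for the two-monomial operators of \cite{ABST} are treated in work of Shapiro and Tater, which we know only through \cite[Section 1.3]{C}. We claim no novelty for those operators.

To state our results, put
$$
P(t)=1+\sum_{j\in A}\alpha_jt^{\,j-\deg Q_j},\qquad
M_l=\frac1{1+dl}\,[t^l]\,P(t)^{-(1+dl)/j_0},
$$
where $[t^l]$ denotes the coefficient of $t^l$. The first two of our \textbf{main results} hold for all operators.

\head{Theorem 1.} \textit{For every degenerate exactly-solvable operator,}
$$
0<\sup_{l\ge1}|M_l|^{1/l}\le\liminf_{n\to\infty}\frac{r_n}{n^d}\le\limsup_{n\to\infty}\frac{r_n}{n^d}<\infty .
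$$

Thus all $\mu_n$ are supported in one disc, and every subsequence has a weakly convergent subsequence.

\head{Theorem 2.} \textit{For every $l$ we have $\int\zeta^l\,d\mu_n(\zeta)\to M_l$. If $\mu_n\to\mu$ weakly along a subsequence, then}
\begin{itemize}
\item[(a)] \textit{the Cauchy transform of $\mu$ satisfies $F(z,C(z))=1$ almost everywhere;}
\item[(b)] \textit{for each $j$ the root measures of $q_n^{(j)}$ tend to $\mu$ along this subsequence;}
\item[(c)] \textit{$r_n/n^d\to\max\{|z|:z\in\supp\mu\}$ along this subsequence.}
\end{itemize}

Next we prove the conjectures for a large class. No condition is placed on the terms of $T$ which do not enter $F$.

\head{Theorem 3.} \textit{Suppose that $P(t)=\prod_{i=1}^N(1-a_i\omega t^s)$, where $s\ge1$ is an integer, $|\omega|=1$ and $a_1\ge\dots\ge a_N>0$. Then $r_n/n^d\to c_T$, where}
$$
c_T^{-s}=\max_{0\le y\le1/a_1}\ y\prod_{i=1}^N(1-a_iy)^{ds/j_0},
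$$
\textit{and $\mu_n$ converges weakly to a measure whose support is the star $\Sigma=\{z:z^s/\omega\in[0,c_T^s]\}$.}

\head{Corollary 1.} \textit{If $A$ consists of a single index $j$, then}
$$
\lim_{n\to\infty}\frac{r_n}{n^d}=\bigg(|\alpha_j|\,\frac j{j_0}\Big(\frac j{j-j_0}\Big)^{(j-j_0)/j_0}\bigg)^{1/(j-\deg Q_j)} .
$$

\head{Remark.} We have $A=\{k\}$ whenever $\deg Q_k=k-1$. Hence Corollary 1 covers an open dense set of the operators with given $j_0$ and $k$. It also covers all operators in Theorems 3 and 4 of \cite{B}.
\medskip

Without a further hypothesis the limit need not exist.

\head{Theorem 4.} \textit{Let $\nu$ be a sufficiently large integer, let $a=1-1/\nu$, and let the integer $N$ be sufficiently large in terms of $\nu$. Define the polynomials}
$$
E(w)=\nu a^2w(w-1)\Big(1+\frac{aw-1}N\Big)^{N^2},\qquad
G(w)=w(1-w)\Big(\frac{1-E(w)}{1-aw}\Big)^2 .
$$
\textit{Then $T=zG(D)$ is degenerate exactly-solvable with $j_0=d=1$, and}
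$$
\limsup_{n\to\infty,\ \nu^2\mid n}\ \frac{r_n}n\ <\ \liminf_{n\to\infty,\ \nu^2\nmid n}\ \frac{r_n}n .
$$
\textit{The measures $\mu_n$ do not converge, and no weak limit along integers not divisible by $\nu^2$ has a tree as its support.}
\medskip

The cause is arithmetic: $1/G$ has the rational residue $-1/\nu^2$ at $w=1$. Our last result shows that for operators of this form every failure has an arithmetic cause.

\head{Theorem 5.} \textit{Let $T=zG(D)$, where $G(w)=w+\cdots$ is a polynomial of degree $k\ge2$. Let $\Theta$ be the set of numbers in $(0,1)$ which are sums of the residues of $1/G$ over some set of zeros of $G$. If $|\sin\pi n\vartheta|^{1/n}\to1$ for every $\vartheta\in\Theta$, then $\mu_n$ converges weakly and $r_n/n$ has a positive limit. This is the case for almost every $G$ with complex coefficients.}
\medskip

Section 2 contains the proofs of Theorems 1--3 and Corollary 1. In Section 3 we explain and prove Theorem 4. In Section 4 we compare our constants with the computations in \cite{B}. Theorem 5 is proved in Section 5 (Appendix), and Section 6 lists what remains open.

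\section{Proofs}

In terms of $q_n$ the eigenvalue equation reads
\begin{equation}\label{scaled}
\sum_{j,i}\alpha^{(n)}_{j,i}\,z^i\,\frac{q_n^{(j)}(z)}{n^jq_n(z)}=\frac{\lambda_n}{n^{j_0}},\qquad
\alpha^{(n)}_{j,i}=\alpha_{j,i}\,n^{j-j_0-d(j-i)} .
\end{equation}
The right-hand side tends to $1$. If $\alpha_{j,i}\ne0$, the exponent $j-j_0-d(j-i)$ is at most $0$, and it vanishes exactly for the monomials $z^iw^j$ of $F$. So $\alpha^{(n)}_{j,i}$ tends to the coefficient of $z^iw^j$ in $F$.

Write $P(t)=\sum_{i=0}^k\gamma_it^i$ and $x=1/z$, and introduce the polynomial
$$
\Phi(x,u)=F(1/x,xu)=\sum_i\gamma_ix^iu^{j_0+di}.
$$
Since $\Phi(0,1)=1$ and $\Phi_u(0,1)=j_0$, there is a unique analytic germ $u(x)$ with $u(0)=1$ and $\Phi(x,u(x))=1$. Let $1/c_*$ be its radius of convergence.

\head{Lemma 1.} \textit{We have $u(x)=\sum_{l\ge0}M_lx^l$ and $0<c_*<\infty$. Moreover}
\begin{equation}\label{euler}
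\Phi_u(x,u(x))\,\big(u(x)+d\,xu'(x)\big)=j_0 .
\end{equation}

\head{Proof.} With $t=xu^d$ we have $u=P(t)^{-1/j_0}$ and $t=xP(t)^{-d/j_0}$. For $l\ge1$ Lagrange inversion gives
$$
[x^l]u=\frac1l\,[t^{l-1}]\big(P^{-1/j_0}\big)'P^{-dl/j_0}=M_l .
$$
If the algebraic function $u$ were entire, it would be a polynomial. It has no zeros because $\Phi(x,0)=0$, so we would get $u\equiv1$ and $P\equiv1$, which is false. Hence $c_*>0$. Finally (\ref{euler}) follows from $u\Phi_u-d\,x\Phi_x=j_0\Phi$ and $\Phi_x+\Phi_uu'=0$.
\done

We shall compare the two functions
$$
U_n(z)=\frac1n\log|q_n(z)|,\qquad H(z)=\log|z|-\re\sum_{l\ge1}\frac{M_l}{lz^l}\quad(|z|>c_*).
$$
Theorem 1 needs three more lemmas. The first one bounds $U_n$. For $\epsilon\ge0$ and $0\le\tau<1$ let $\rho_\epsilon(\tau)$ be the positive solution $\rho$ of
\begin{equation}\label{rho}
\sum_{i=1}^k\big(|\gamma_i|\tau^{j_0+di}+\epsilon\big)\rho^{-i}=1-\tau^{j_0},
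\end{equation}
with $\rho_0(0)=0$. It increases with $\tau$ and with $\epsilon$, and it is $O(1/(1-\tau))$ for $\epsilon\le1$. The function $\rho_0$ maps $(0,1)$ bijectively onto $(0,\infty)$.

\head{Lemma 2.} \textit{For every $r>0$,}
$$
\limsup_{n\to\infty}\ \max_{|z|\le r}U_n(z)\le B(r):=\int_0^1\log\max\big(r,\rho_0(\tau)\big)\,d\tau<\infty .
$$

\head{Proof.} Write $q_n=\sum_{l=0}^nb_lz^{n-l}$, with $b_0=1$ and $b_l=0$ for $l<0$. Multiply (\ref{scaled}) by $q_n$ and compare coefficients of $z^{n-l}$. With $\tau=1-l/n$ we get, uniformly in $1\le l\le n$,
$$
\frac{\lambda_n-\lambda_{n-l}}{n^{j_0}}\,b_l=\sum_{i=1}^k\big(\gamma_i\tau^{j_0+di}+o(1)\big)b_{l-i}.
$$
Now $\lambda_n$ is a monic polynomial in $n$ of degree $j_0$, and $1-\tau^i\le1-\tau^{j_0}$ for $i<j_0$. So the factor on the left is $(1-\tau^{j_0})(1+O(1/n))$. For fixed $\epsilon>0$ and large $n$ it follows that
$$
(1-\tau^{j_0})|b_l|\le\sum_{i=1}^k\big(|\gamma_i|\tau^{j_0+di}+\epsilon\big)|b_{l-i}| .
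$$
Put $\beta_l=\prod_{m=1}^l\rho_\epsilon(1-m/n)$. Since $\rho_\epsilon$ increases, $\beta_{l-i}\le\beta_l\,\rho_\epsilon(\tau)^{-i}$ for $i\le l$. Induction and (\ref{rho}) therefore give $|b_l|\le\beta_l$. For $|z|\le r$ we obtain
$$
\frac1n\log|b_lz^{n-l}|\le\frac1n\sum_{m=1}^n\log\max\big(r,\rho_\epsilon(1-m/n)\big)\le\int_0^1\log\max\big(r,\rho_\epsilon(\tau)\big)\,d\tau .
$$
There are only $n+1$ terms in $q_n$. Let $n\to\infty$ and then $\epsilon\to0$.
\done

Next we study the Riccati equation at infinity. This route to the upper bound was suggested in \cite[Section 6]{B}; for non-degenerate pencils compare \cite{BBS}. The point is to control a number of moments proportional to $n$, much as in the optimal truncation of a WKB series. Put $M_{n,l}=\int\zeta^l\,d\mu_n(\zeta)$.

\head{Lemma 3.} \textit{For every $R>c_*$ there is a $\delta>0$ such that}
$$
\lim_{n\to\infty}\ \sum_{l\le\delta n}|M_{n,l}-M_l|\,R^{-l}=0 .
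$$

\head{Proof.} For $0<\delta\le1$, $0\le t\le1/R$ and a power series $f=\sum f_lx^l$ put $\|f\|=\sum_{l\le\delta n}|f_l|t^l$. Then
$$
\|fg\|\le\|f\|\,\|g\|,\qquad\|xf'/n\|\le\delta\|f\| .
$$
The constants below depend only on $T$ and $R$, and not on $n$, $\delta$ or $t$. Note that $\|u\|$ and $\|xu'\|$ are $O(1)$.

Expand $Y_j=z^jq_n^{(j)}/(n^jq_n)$ in powers of $x=1/z$. Then $Y_0=1$, $Y_1=\sum_lM_{n,l}x^l$, and
$$
Y_{j+1}=Y_1Y_j-\frac jnY_j-\frac xn\frac{dY_j}{dx}.
$$
Put $v=Y_1-u$ and suppose that $\|v\|\le1$. Induction on $j\le k$ gives
$$
\|Y_j-u^j-ju^{j-1}v\|=O\big(1/n+\delta\|v\|+\|v\|^2\big),
$$
because the last term of the recursion has norm at most $O(1/n)+\delta\|Y_j-u^j\|$.

Insert this in (\ref{scaled}), whose left-hand side is $\sum\alpha^{(n)}_{j,i}x^{j-i}Y_j$. As $\Phi(x,u)=1$, we find
$$
\|\Phi_u(x,u)\,v\|=O\big(\epsilon_n+\delta\|v\|+\|v\|^2\big),
$$
where $\epsilon_n\to0$ depends only on $T$. By (\ref{euler}), $\|1/\Phi_u(x,u)\|=O(1)$. So there is a constant $K\ge1$ such that
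$$
\|v\|\le K\big(\epsilon_n+\delta\|v\|+\|v\|^2\big)\qquad\text{whenever }\|v\|\le1 .
$$
Choose $\delta=1/(4K)$. Then $\|v\|$ cannot lie in the interval $(2K\epsilon_n,1/(4K)]$, which is nonempty for large $n$. But $\|v\|$ is continuous in $t$ and vanishes at $t=0$. Hence $\|v\|\le2K\epsilon_n$ at $t=1/R$.
\done

\head{Lemma 4.} \textit{Let $R$ and $\delta$ be as in Lemma 3 and let $\eta\ge0$. Suppose that $\limsup\max_{|z|=R}(U_n-H)\le\eta$ along a subsequence. Then $\limsup r_n/n^d\le R\,e^{\eta/\delta}$ along this subsequence.}

\head{Proof.} Near $x=0$ we have $x^nq_n(1/x)=\exp\big(-n\sum_{l\ge1}M_{n,l}x^l/l\big)$. Consider the entire function
$$
g_n(x)=x^nq_n(1/x)\exp\Big(n\sum_{1\le l\le\delta n}\frac{M_{n,l}}l\,x^l\Big).
$$
Then $g_n-1$ vanishes at $0$ to order greater than $\delta n$. By Lemma 3, $\frac1n\log|g_n(x)|=U_n(1/x)-H(1/x)+o(1)$ uniformly on $|x|=1/R$. If $\eta'>\eta$ and $|x|\le R^{-1}e^{-\eta'/\delta}$, the Schwarz lemma gives
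$$
|g_n(x)-1|\le\big(1+e^{n(\eta+o(1))}\big)e^{-n\eta'}\to0 .
$$
So for large $n$ the polynomial $q_n$ has no root in $|z|\ge R\,e^{\eta'/\delta}$.
\done

\head{Proof of Theorem 1.} We have $|M_{n,l}|\le(r_n/n^d)^l$, and $M_{n,l}\to M_l$ by Lemma 3. This gives the lower bound, which is at least $c_*>0$. For the upper bound take $R=2c_*$. By Lemma 2 the hypothesis of Lemma 4 holds for the whole sequence with some finite $\eta$.
\done

Suppose now that $\mu_n\to\mu$ along a subsequence. Put $U(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and $C_n=q_n'/(nq_n)$. Since the supports are uniformly bounded, $U_n\to U$ and $C_n\to C$ in $L^1_{\rm loc}$. We shall also use the principle of descent \cite[Theorem I.6.8]{ST}:
\begin{equation}\label{descent}
\limsup U_n(z_n)\le U(z)\qquad\text{whenever }z_n\to z .
\end{equation}

\head{Proof of Theorem 2.} The moments converge by Lemma 3. For (a) we pass to the limit in the eigenvalue equation, as was done in \cite{BR} for non-degenerate operators. For $i\ge1$ we have
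$$
n^{-i}C_n^{(i)}(z)=(-1)^i\,i!\sum_{q_n(\zeta)=0}\big(n(z-\zeta)\big)^{-i-1}.
$$
With $p=3/(2i+2)<1$ this gives $|n^{-i}C_n^{(i)}|^p\le(i!)^pn^{-3/2}\sum_\zeta|z-\zeta|^{-3/2}$. The integral of the right-hand side over a fixed disc is $O(n^{-1/2})$. Thus $n^{-i}C_n^{(i)}\to0$ locally in measure, and therefore
$$
\frac{q_n^{(j)}}{n^jq_n}=\Big(C_n+\frac Dn\Big)^j1\to C^j\qquad\text{locally in measure.}
$$
Now (a) follows from (\ref{scaled}).

By (a), $C\ne0$ almost everywhere. So the Cauchy transform $q_n^{(j+1)}/((n-j)q_n^{(j)})$ of the root measure of $q_n^{(j)}$ tends to $C$ locally in measure. These measures have uniformly bounded supports by the Gauss--Lucas theorem. Each of their weak limits has Cauchy transform $C$ almost everywhere, and hence equals $\mu$. This proves (b).

Let $R_\mu=\max\{|z|:z\in\supp\mu\}$. Weak convergence gives $\liminf r_n/n^d\ge R_\mu$. The moments of $\mu$ are the $M_l$, so $R_\mu\ge c_*$ and $U=H$ in $|z|>R_\mu$. By (\ref{descent}), Lemma 4 applies with $\eta=0$ for every $R>R_\mu$. This proves (c).
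\done

For Theorem 3 we need a pointwise form of Theorem 2(a). The use of test functions is borrowed from the theory of viscosity solutions, and the rescaling at a maximum point from Wiman--Valiron theory.

\head{Lemma 5.} \textit{Let $U$ be the potential of a weak limit of $\mu_n$, and let $\phi$ be a real $C^1$ function. If $U-\phi$ has a local maximum at $z_0$, then $F(z_0,w)=1$ for $w=2\frac{\partial\phi}{\partial z}(z_0)$.}

\head{Proof.} After adding $|z-z_0|^2$ to $\phi$, we may assume that $z_0$ is the only maximum point in a small closed disc about $z_0$. Let $z_n$ maximize $U_n-\phi$ on this disc. Convergence in $L^1_{\rm loc}$ and the sub-mean inequality for $U$ give $\liminf(U_n-\phi)(z_n)\ge(U-\phi)(z_0)$. By (\ref{descent}) it follows that $z_n\to z_0$.

The functions $f_n(\zeta)=q_n(z_n+\zeta/n)/q_n(z_n)$ satisfy $f_n(0)=1$ and, locally uniformly in $\zeta$,
$$
\log|f_n(\zeta)|\le n\big(\phi(z_n+\zeta/n)-\phi(z_n)\big)\to\re(w\zeta).
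$$
By the theorems of Montel and Liouville, $f_n(\zeta)\to e^{w\zeta}$. Hence $q_n^{(j)}(z_n)/(n^jq_n(z_n))=f_n^{(j)}(0)\to w^j$, and (\ref{scaled}) gives the result.
\done

\head{Proof of Theorem 3.} A rotation of $z$ rotates the variable of $P$, so we may assume that $\omega=1$. Since $\gamma_s\ne0$, the number $m=ds$ is a positive integer. We construct a function $V$ and show that it is the potential of every weak limit.

\smallskip
\textit{Step 1: continuation of $u$.} Put $\beta=m/j_0$, $\Pi(y)=\prod_i(1-a_iy)$ and $X_0=c_T^{-s}$. The substitution in the proof of Lemma 1, with $y=t^s$ and $X=x^s$, gives
\begin{equation}\label{param}
X=y\,\Pi(y)^\beta,\qquad u=\Pi(y)^{-1/j_0}.
\end{equation}
On the upper half-plane consider $L(y)=\log y+\beta\sum_i\log(1-a_iy)$, with principal branches. Its derivative $1/y+\beta\sum_i1/(y-1/a_i)$ has negative imaginary part, so $L$ is univalent. It tends to $\infty$ at $0$, at $\infty$ and at each $1/a_i$. Its other boundary values lie on the line $\im L=\pi$, on the slit $(-\infty,\log X_0]$, or in the half-plane $\im L\le-\beta\pi$. The image of $L$ therefore contains the strip $-\beta\pi<\im L<\pi$ with this slit removed.

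Thus $y(X)=L^{-1}(\log X)$ maps the upper half-plane into itself, and it continues analytically across $(X_0,\infty)$ with $\im y>0$ there. Let $y_0$ be the point where the maximum defining $c_T$ is attained. On $(-\infty,y_0)$ the function $y\Pi(y)^\beta$ has positive derivative and range $(-\infty,X_0)$, and by univalence its local inverses agree with $y(X)$. By reflection, $y(X)$ is analytic in $\mathbb C\setminus[X_0,\infty)$, and it has a square-root branch point at $X_0$.

By (\ref{param}), $u$ is an analytic function of $X$ in the same domain and is bounded near $X_0$. Since $m\log u=\log y-\log X$, we have
\begin{equation}\label{sector}
0<\arg u<\pi/m\qquad\text{on the upper side of }(X_0,\infty).
\end{equation}
It also follows from (\ref{param}) that $u=O(|X|^{-\kappa})$ as $X\to\infty$, for some $\kappa>0$.

\smallskip
\textit{Step 2: the function $V$.} The complement of $\Sigma$ in the Riemann sphere is simply connected. So $H$ extends to a harmonic function $V$ on $\mathbb C\setminus\Sigma$ with $2\,\partial V/\partial z=u(1/z)/z$. It is invariant under conjugation and under rotation by $2\pi/s$, so its two boundary values on each arm of $\Sigma$ agree. Its gradient is locally bounded away from $0$ and is $O(|z|^{s\kappa-1})$ near $0$. Hence $V$ extends continuously to $\mathbb C$, and it is locally Lipschitz away from $0$.

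On the ray $z=re^{i\pi/s}$ we have $y<0$, so $0<u<1$. Moreover $\gamma_lx^l=|\gamma_l|r^{-l}$ there for every $l$. Comparing $\Phi(x,u)=1$ with (\ref{rho}), we get $r=\rho_0(u)$. Therefore
$$
r\frac d{dr}V(re^{i\pi/s})=\rho_0^{-1}(r)=rB'(r).
$$
Both $V(re^{i\pi/s})$ and $B(r)$ are $\log r+o(1)$ at infinity, so they are equal.

Let $U$ be the potential of any weak limit of $\mu_n$. By Lemma 2 and the sub-mean inequality, $U(0)\le B(r)$ for all $r>0$. Letting $r\to0$ we obtain $U(0)\le V(0)$.

\smallskip
\textit{Step 3: $U\le V$.} The function $W=U-V$ is upper semicontinuous, is subharmonic off $\Sigma$, and vanishes for $|z|\ge R$ if $R$ is large. Suppose that its maximum $W_0$ is positive. By the maximum principle and Step 2 it is attained at a point $z_0\in\Sigma\setminus\{0\}$. Rotation by an $s$th root of unity changes neither $F$ nor $V$, so we may assume that $0<z_0\le c_T$.

The Green function of $\mathbb C\setminus\Sigma$ with pole at infinity is $\mathcal G(z)=\frac1s\log|\zeta+\sqrt{\zeta^2-1}|$, where $\zeta=2(z/c_T)^s-1$. For small $\epsilon>0$ the maximum principle gives
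\begin{equation}\label{barrier}
U\le V+W_0-\epsilon\mathcal G\quad\text{in }|z|\le R,\qquad\text{with equality at }z_0 .
\end{equation}
If $z_0=c_T$, the mean of $\mathcal G$ over a small circle $|z-z_0|=r$ is at least a positive constant times $\sqrt r$, while $V-V(z_0)=O(r)$ on that circle. Then (\ref{barrier}) contradicts the sub-mean inequality for $U$.

So let $0<z_0<c_T$ and write $z=z_0+\xi+i\eta$. Near $z_0$ we have $V=\widetilde V(\xi,|\eta|)$ with $\widetilde V$ harmonic near $(0,0)$, and $\mathcal G$ is at least a positive constant times $|\eta|$. The number $w_0=(\widetilde V_\xi-i\widetilde V_\eta)(0,0)$ is the boundary value of $u(1/z)/z$ from above. Thus $F(z_0,w_0)=1$, and $-\pi/m<\arg w_0<0$ by (\ref{sector}). For a small $\epsilon'\in(0,|\im w_0|)$ and $h\ge0$ put
$$
\phi_h=\widetilde V\big(\xi,\sqrt{\eta^2+h^2}\,\big)-\epsilon'\sqrt{\eta^2+h^2}+\xi^2+\eta^2 .
$$
By (\ref{barrier}), $U-\phi_0\le W_0-|z-z_0|^2$ near $z_0$, with equality at $z_0$. Since $\phi_h\to\phi_0$ uniformly, $U-\phi_h$ has local maxima tending to $z_0$ as $h\downarrow0$. Apply Lemma 5 at these points and pass to a subsequence. We obtain a number $w$ with
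\begin{equation}\label{other}
F(z_0,w)=1,\qquad\re w=\re w_0,\qquad|\im w|\le|\im w_0|-\epsilon' .
\end{equation}

On the other hand, $F(z_0,w)$ is a real constant times $w^{j_0}\prod_i(w^m-b_i)$, where all $b_i>0$. For $b>0$ and $0<\arg w<\pi/m$ we have
$$
\frac{\partial}{\partial\im w}\log|w^m-b|=m\,\frac{|w|^{2m-2}\im w+b\im(w^{m-1})}{|w^m-b|^2}>0 .
$$
Hence $|F(z_0,w)|$ is a strictly increasing function of $|\im w|$ on the segment from $w_0$ to $\overline{w_0}$. As $F(z_0,w_0)=1$, this contradicts (\ref{other}).

\smallskip
\textit{Step 4: conclusion.} On the connected set $\mathbb C\setminus\Sigma$ the subharmonic function $W$ is nonpositive and vanishes near infinity. So it vanishes identically there, and every weak limit of $\mu_n$ equals $\Delta V/(2\pi)$. By (\ref{sector}) the normal derivative of $V$ jumps across each open arm, so the support is all of $\Sigma$. Theorem 2(c) now gives $r_n/n^d\to c_T$.
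\done

\head{Proof of Corollary 1.} Apply Theorem 3 with $N=1$, $a_1=|\alpha_j|$ and $s=j-\deg Q_j$. Then $ds=j-j_0$, and the maximum is attained at $a_1y=j_0/j$.
\done

\head{Remark.} In Corollary 1 the image of the limiting measure under $z\mapsto-z^s/\alpha_j$ has the moments $\frac r{pl+r}\binom{pl+r}l$, with $p=j/j_0$ and $r=1/j_0$. It is one of the Raney distributions of M\l otkowski \cite{M}.

\section{The counterexample}

Let $G(w)=w+\cdots$ be any polynomial of degree at least $2$ and let $T=zG(D)$. Then $j_0=d=1$, $\lambda_n=n$ and $F(z,w)=zG(w)$. Define the germ $g(w)=w+\cdots$ by $g'/g=1/G$. Integration by parts over a small circle about $0$ gives
$$
z\oint e^{zw}g(w)^{-n}\,dw=n\oint e^{zw}g(w)^{-n}\frac{dw}{G(w)} .
$$
Applying $T$ to the right-hand side gives $n$ times the left-hand side. So this polynomial of degree $n$ is a multiple of $p_n$, as in Laplace's classical method. Comparing leading coefficients, we get
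\begin{equation}\label{laplace}
q_n(z)=\frac{n!}{n^n}\,z\,I_n(z),\qquad I_n(z)=\frac1{2\pi i}\oint\Big(\frac{e^{zw}}{g(w)}\Big)^ndw .
\end{equation}
In particular $U_n=\frac1n\log|I_n|-1+o(1)$, locally uniformly for $z\ne0$.

\head{The idea.} This paragraph is motivation only. Put $\theta=1/\nu^2$. If $G$ were the rational function $w(1-w)/(1-aw)^2$, then $I_n(z)$ would be, up to sign, the Laguerre polynomial $L_{n-1}^{(n\theta-n+1)}(n(z+a^2))$. Kuijlaars and McLaughlin \cite{KM} showed that the zeros of such polynomials depend on the distance from the parameter to the integers. If $n\theta$ is an integer, most zeros sit at $-a^2$. Otherwise they spread over a loop around $-a^2$, close to a translate of Szeg\H{o}'s curve, and this loop reaches farther from the origin. We approximate the rational function by a polynomial, keeping the residues of $1/G$ at $0$ and $1$ exactly, and show that part of this effect survives.

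\head{Proof of Theorem 4.} Put $\sigma=1/\nu$, $\theta=\sigma^2$ and $b=1+\sigma$, so that $a=1-\sigma$. All implied constants in this proof are absolute, and $\sigma$ is small. Since $E(1/a)=1$ and $E(0)=0$, the function $G$ is a polynomial of the form $w+\cdots$.

On $K=\{|w|\le6,\ \re w\le b\}$ we have $\re(aw-1)\le-\theta$. Hence the polynomial $E(w)/(w(1-w))$ tends to $0$ uniformly near $K$ as $N\to\infty$. It follows that
$$
\frac1{G(w)}=\frac{(1-aw)^2}{w(1-w)}\,(1-E(w))^{-2}=\frac1w+\frac\theta{1-w}-a^2+h'(w),
$$
where $h$ is holomorphic near $K$ and real on the real axis, $h(0)=0$, and $h\to0$ uniformly near $K$. Fix $N$ so large that $|h|,|h'|,|h''|\le\theta$ on $K$.

With $\xi=z+a^2$ the integrand in (\ref{laplace}) is
\begin{equation}\label{integrand}
e^{n(\xi w-h(w))}\,w^{-n}\,(1-w)^{n\theta}.
\end{equation}
Its modulus is $e^{nf_z(w)}$, where
$$
f_z(w)=\re(\xi w)-\log|w|+\theta\log|1-w|-\re h(w).
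$$

\textit{Step 1: the saddle point.} Let $|z|>1.2$. Then $|\xi|>0.2$ and $|\xi-1|>1$, that is, $|1/\xi|<5$ and $\re(1/\xi)<1/2$. The equation $zG(w)=1$ for the critical points of $f_z$ can be written
$$
w=\big(\xi-\theta/(1-w)-h'(w)\big)^{-1}.
$$
The right-hand side is a contraction of the disc $|w-1/\xi|\le1/10$. Its fixed point $w_0=w_0(z)$ is holomorphic in $z$ and satisfies $\xi w_0=1+O(\theta)$, and $zw_0\to1$ as $z\to\infty$. Hence $w_0=u(1/z)/z$ and $c_*\le1.2$. Moreover
\begin{equation}\label{Hsaddle}
H(z)=f_z(w_0)-1=\log|\xi|+O(\theta),
\end{equation}
because the first two expressions have the same gradient and are both $\log|z|+o(1)$ at infinity.

\smallskip
\textit{Step 2: the contour.} Let $\xi_0=0.278\ldots$ be the root of $1+\xi_0+\log\xi_0=0$. Put
$$
\xi_1=(1-\sigma/2)\,\xi_0,\qquad R=a^2+\xi_1>1.2 .
$$
Since $(1+\xi_0)/2>0.6$, Taylor's formula gives
\begin{equation}\label{margin}
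1+\xi_1+\log\xi_1\le-0.6\,\sigma,\qquad1+b\xi_1+\log(b\xi_1)\ge0.6\,\sigma .
\end{equation}
For $|z|=R$ let $\Gamma_z\subset K$ be the boundary of $\{|w|\le|w_0|,\ \re w\le b\}$. It consists of a circular arc and possibly a vertical chord. We claim that
\begin{equation}\label{contour}
f_z(w)\le f_z(w_0)=H(z)+1\qquad(w\in\Gamma_z).
\end{equation}

On the arc write $w=w_0e^{i\varphi}$, $|\varphi|\le\pi$, and $f_z(w)=\cos\varphi-\log|w_0|+\Delta(\varphi)$. For $|\varphi|\le1/30$ we have $\re w\le0.8$, so $\Delta$ and $\Delta''$ are $O(\theta)$. In this range $f_z$ is therefore concave in $\varphi$, and $\varphi=0$ is a critical point. On the rest of the arc $\cos\varphi\le\cos(1/30)$ and $\Delta\le O(\theta)$. This proves (\ref{contour}) on the arc.

On the chord put $y=\xi w$ and $r=|y|$. Since $|\xi|\ge\xi_1$ and $b\le|w|\le|w_0|$, we have $b\xi_1\le r\le1.1$. The condition $\re w=b$ means that $|1/w-1/(2b)|=1/(2b)$. Hence
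$$
R=\Big|\frac yw-a^2\Big|\le\Big|\frac y{2b}-a^2\Big|+\frac r{2b}.
$$
Squaring $0<2bR-r\le|y-2ba^2|$ gives $a^2\re y\le Rr-b(R^2-a^4)$. As $R^2-a^4=\xi_1(R+a^2)$, we get
$$
\re y-\log r\le\ell(r):=-b\xi_1+\frac R{a^2}(r-b\xi_1)-\log r .
$$
The function $\ell$ is convex. By (\ref{margin}) we have $\ell(b\xi_1)\le1-0.6\sigma$, and $\ell(1.1)\to0.67\ldots$ as $\sigma\to0$. So on the chord
$$
f_z(w)\le\log|\xi|+1-0.6\,\sigma+O(\sigma^2).
$$
By (\ref{Hsaddle}) this is less than $f_z(w_0)$, and (\ref{contour}) is proved.

\smallskip
\textit{Step 3: $\nu^2$ divides $n$.} Now $n\theta$ is an integer, so (\ref{integrand}) is holomorphic on $K\setminus\{0\}$ and we may integrate over $\Gamma_z$. By (\ref{contour}), $|I_n(z)|\le6e^{n(H(z)+1)}$ on $|z|=R$. Lemma 4 with $\eta=0$ gives
\begin{equation}\label{resonant}
\limsup_{\nu^2\mid n}\ r_n/n\le R .
\end{equation}

\textit{Step 4: $\nu^2$ does not divide $n$.} Take $z=-R$, so that $\xi=-\xi_1$ and $|w_0|>3$, and write $f=f_{-R}$. When the contour is moved to $\Gamma_{-R}$, the two sides of the cut $[1,b]$ no longer cancel. By (\ref{contour}),
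\begin{equation}\label{cut}
I_n(-R)=\pm\frac{\sin\pi n\theta}\pi\int_1^be^{nf(w)}\,dw+O\big(e^{nf(w_0)}\big).
\end{equation}
Here $|\sin\pi n\theta|\ge\sin\pi\theta>0$. By (\ref{Hsaddle}) and (\ref{margin}),
$$
f(1+\theta)-f(w_0)=-(1+\xi_1+\log\xi_1)+O\big(\theta\log(1/\theta)\big)>\sigma/2 .
$$
So the first term in (\ref{cut}) dominates, and
\begin{equation}\label{excess}
\liminf_{\nu^2\nmid n}\ U_n(-R)\ge H(-R)+\sigma/2 .
\end{equation}

Choose $\epsilon>0$ with $H(-R-2\epsilon)<H(-R)+\sigma/2$. Suppose that $r_n/n\le R+\epsilon$ for infinitely many $n$ not divisible by $\nu^2$. For these $n$ every root of $q_n$ is at least as far from $-R-2\epsilon$ as from $-R$. Using the convergence of the moments we get
$$
U_n(-R)\le U_n(-R-2\epsilon)\to H(-R-2\epsilon),
$$
contrary to (\ref{excess}). Hence $\liminf_{\nu^2\nmid n}r_n/n\ge R+\epsilon$. Together with (\ref{resonant}) this proves the stated inequality. By Theorem 2(c), the measures $\mu_n$ do not converge.

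\smallskip
\textit{Step 5: the support is not a tree.} Let $\mu$ be a weak limit along integers not divisible by $\nu^2$. Its support is symmetric in the real axis. It contains $0$, since $zG(C(z))=1$ prevents $C$ from being holomorphic at $0$. It also meets $(-\infty,-R]$. Otherwise $U=H$ on this ray by analyticity, which contradicts (\ref{descent}) and (\ref{excess}).

However, $-R\notin\supp\mu$. To see this, note that
$$
f'(w)=-\xi_1-\frac1w+\frac\theta{w-1}-h'(w)
$$
is negative on $[1+\theta,b]$, while $f''<0$ on $(1,1+\theta]$ and $f(1)=-\infty$. So $f$ has a unique maximum on $[1,b]$, which is interior and non-degenerate. For $z$ near $-R$ keep the contour $\Gamma_{-R}$. The integral over the cut becomes $\int_1^be^{n(f(w)+(z+R)w)}dw$. By the saddle point method it equals $n^{-1/2}e^{nS(z)}(c(z)+o(1))$ uniformly in a complex neighbourhood of $-R$, with $S$ and $c$ holomorphic and $c\ne0$. It still dominates the integral over $\Gamma_{-R}$ if the neighbourhood is small. So $q_n$ has no roots there for large $n$ in our subsequence.

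In a tree two points are joined by a unique arc. If the tree is symmetric and the points are real, conjugation is an involution of this arc fixing both ends, so the arc is a real segment. If $\supp\mu$ were a tree, it would therefore contain $-R$.
\done

\head{Remark.} The power $T^m$ has the same eigenpolynomials as $T$ and has $j_0=m$. So there are counterexamples for every value of $j_0$.

\section{Comparison with numerical evidence}

Corollary 1 applies to five of the operators tabulated in \cite[Section 4]{B}. We keep the names used there. A tilde means that terms not entering $F$ have been added. The last column is calculated from Bergkvist's data.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|l|l|}
\hline
Operator & $d$ & $c_T$ & $r_{400}/400^d$\\
\hline\hline
$T_2=z^2D^2+D^7$ & $5/7$ & $\big(\frac72(\frac75)^{5/2}\big)^{1/7}\approx1.349$ & $1.283$\\
\hline
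$T_4=z^3D^3+z^2D^5$, $\widetilde T_4$ & $2/3$ & $\big(\frac53(\frac52)^{2/3}\big)^{1/3}\approx1.453$ & $1.395$, $1.395$\\
\hline
$T_6=z^3D^3+z^2D^6$, $\widetilde T_6$ & $3/4$ & $\sqrt2\approx1.414$ & $1.348$, $1.432$\\
\hline
\end{tabular}
\end{center}

Theorem 5 applies to $T_1=z(D+D^2+D^3+D^4+D^5)$. Here the residues of $1/G$ are $1$ at the origin and $(\zeta-1)/5$ at each primitive fifth root of unity $\zeta$. No nonempty proper subset of these four roots has a rational sum. So $\Theta$ consists of irrational algebraic numbers, and Liouville's inequality gives $|\sin\pi n\vartheta|^{1/n}\to1$. For the remaining operators $T_3$, $T_5$ and $\widetilde T_5$ of that table we have only Theorems 1 and 2.

\section{Appendix}

We use the following part of the structure theory of quadratic differentials, see \cite[Theorem 3.5]{J} and \cite{S}. Let $\varpi$ be a rational differential on the sphere with at least one zero and with a simple pole of residue $1$ at $0$. Its \textit{trajectories} are the curves along which $\re\int\varpi$ is constant. Then $0$ lies in a \textit{circle domain} $\Omega$, which $\exp\int\varpi$ maps conformally onto a disc of finite radius about $0$. The boundary of $\Omega$ consists of one or more zeros of $\varpi$ and finitely many trajectories joining them.

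\head{Proof of Theorem 5.} For $z\ne0$ put $\varpi=(1/G(w)-z)\,dw$. Its zeros are the solutions of $G(w)=1/z$, and they are simple for all but finitely many $z$. The integrals of $\varpi$ between two distinct zeros $w_1(z)$ and $w_2(z)$ form, locally, a countable family of holomorphic functions of $z$. Their derivatives are $\pm(w_1-w_2)\ne0$. So for almost every $z$ none of them is purely imaginary, and no trajectory joins two distinct zeros. Fix such a $z$. Then the connected set $\partial\Omega$ contains exactly one zero $w_*$.

The function $y=g(w)e^{-zw}$ maps $\Omega$ onto a disc $|y|<\varrho=\varrho(z)$. Let $\chi$ be its inverse. A change of variable in (\ref{laplace}) gives $I_n(z)=n\,[y^n]\chi(y)$.

Choose a local coordinate $w=\Xi(\eta)$ at $w_*$ with $\int_{w_*}^w\varpi=-\eta^2$. Near $w_*$ the domain $\Omega$ occupies one or both of the two sectors $\re\eta^2>0$. Accordingly $\chi$ has one singular point $y_1$, or two singular points $y_1\ne y_2$, on $|y|=\varrho$, and it continues analytically across the rest of this circle. Near $y_i$ we have
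$$
\chi(y)=\Xi\big(\pm\sqrt{\log(y_i/y)}\,\big),
$$
with opposite signs for $i=1,2$. Move the contour in Cauchy's formula to the circle $|y|=\varrho e^\epsilon$ with radial slits starting at the $y_i$. This gives
$$
[y^n]\chi=\pm\big(y_1^{-n}-y_2^{-n}\big)J_n+O\big(\varrho^{-n}e^{-\epsilon n}\big),
$$
where the term $y_2^{-n}$ is absent if there is only one singular point, and
$$
J_n=\frac1{2\pi i}\int_0^\epsilon\big(\Xi(i\sqrt t)-\Xi(-i\sqrt t)\big)e^{-nt}\,dt\sim\frac{\Xi'(0)}{2\sqrt\pi}\,n^{-3/2}.
$$

If there are two singular points, write $y_2=y_1e^{2\pi i\vartheta}$ with $0<\vartheta<1$. The arc from $y_1$ to $y_2$ corresponds to a trajectory from $w_*$ to itself. This is a Jordan curve along which $\int\varpi=2\pi i\vartheta$. By the residue theorem, and since the residues of $1/G$ add up to zero, $\vartheta\in\Theta$. Moreover $|y_1^{-n}-y_2^{-n}|=2\varrho^{-n}|\sin\pi n\vartheta|$.

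In both cases the hypothesis gives $U_n(z)\to-1-\log\varrho(z)$. This holds for almost every $z$, so all weak limits of $\mu_n$ have the same potential. Theorems 1 and 2(c) now give the convergence of $\mu_n$ and of $r_n/n$.

Finally, let $G$ have simple zeros. A sum of residues is a rational function of the nonzero roots of $G$. If the sum involves all or none of these roots, it equals $0$ or $\pm1$. Otherwise it is nonconstant, since it becomes infinite when an included root meets an excluded one. It is then real only on a null set. So $\Theta$ is empty for almost every $G$.
\done

\section{Open Problems}

\noindent\textbf{1.} Fix the degrees of all the $Q_j$. Does $r_n/n^d$ converge for almost every choice of the coefficients? Corollary 1 answers this when $A$ has one element, and Theorem 5 answers the analogous question for the operators $zG(D)$. We have not proved it in general.

\medskip\noindent\textbf{2.} The operators in Theorem 4 have order $2N^2+4$, which is very large. What is the smallest order of a counterexample, and how large can the ratio of the upper and lower limits of $r_n/n^d$ be?

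\medskip\noindent\textbf{3.} For which $T$ is the support of every limiting root measure a tree? Our results also leave open the interlacing conjecture of \cite[Section 6]{B}, even for the operators in Theorem 3.

\end{document}
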